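\documentstyle[prl,preprint,aps]{revtex}

\begin{document}

\title{$d_{x^2-y^2}$ Symmetry and Monotonic Pairing Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does a pairing interaction that grows more repulsive with momentum
transfer have to produce a $d_{x^2-y^2}$ gap? Here we answer this for
the momentum and frequency dependent Bethe--Salpeter equation on the
square lattice. At half filling we prove that for every such
interaction, at any temperature and coupling, the $d_{x^2-y^2}$
eigenvalue lies strictly above the extended $s$, $p$, $d_{xy}$ and $g$
eigenvalues. Only ordinary $s$--wave pairing can compete. For smooth
interactions, $d_{x^2-y^2}$ stays ahead in a doping window that does not
close as $T\to0$. However, at every other filling there is an
interaction of this type for which $g$--wave pairing beats
$d_{x^2-y^2}$. The converse of the rule is false even at half filling.
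The proof shows that the diagonal nodes come from the kinetic energy,
whatever the range or retardation of the interaction.
\end{abstract}

\narrowtext

Phase sensitive experiments have established that the gap of the
cuprate superconductors has $d_{x^2-y^2}$ symmetry\cite{Tsuei}, and one
would like to know which interactions lead to it. Bulut and
Scalapino\cite{BS} proposed a simple rule. They added three kinds of
phonons to an RPA spin--fluctuation interaction and followed the
$d_{x^2-y^2}$ eigenvalue numerically. From this they argued that near
half filling $d_{x^2-y^2}$ pairing is favored when the interaction
increases with momentum transfer, and conversely that a $d_{x^2-y^2}$
gap implies such an increase. Here we turn the first statement into a
theorem, find the limit of its validity, and disprove the second.

The rule is supported by many calculations for particular models. These
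include spin--fluctuation exchange\cite{SF}, short range
potentials\cite{Micnas}, and the weak coupling Hubbard
model\cite{Raghu}. General statements based on the Perron--Frobenius
theorem are also available\cite{PF}, but these use an interaction of
fixed sign to compare other channels with the $s$--wave. We know of no
earlier proof that monotonicity alone orders the anisotropic channels.

The usual argument considers scattering between the saddle points
$X=(\pi,0)$ and $Y=(0,\pi)$. It says little when the temperature is not
small or when other parts of the zone matter. We will instead change the
signs of the pair wave function, once in real space and once in momentum
space. The first change leaves the interaction energy fixed and lowers
the kinetic energy. The second leaves the kinetic energy fixed and
lowers the interaction energy. Together they single out $d_{x^2-y^2}$.

We start from the Bethe--Salpeter equation on an infinite square lattice,
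\begin{equation}
\lambda\,\phi(k)=-\sum_{k'}V(k-k')\,W(k')\,\phi(k'),\qquad
W(k)=G(k)G(-k).
\label{BSE}
\end{equation}
Here $k=({\bf k},i\omega_n)$ and
$\sum_k=T\sum_n\int d^2k/(2\pi)^2$. In units of the near neighbor
hopping, the bare propagators give $W=1/(\omega_n^2+\xi_{\bf k}^2)$ with
\begin{equation}
\xi_{\bf k}=\varepsilon_{\bf k}-4t'\cos k_x\cos k_y-\mu,\qquad
\varepsilon_{\bf k}=-2(\cos k_x+\cos k_y).
\end{equation}
We set $t'=0$ unless stated otherwise. The interaction $V({\bf q},\nu)$
is real, bounded, continuous in ${\bf q}$, even in $\nu$, and has the
symmetry of the square.

We consider even frequency solutions, and label the representations
$A_1$, $B_1$, $B_2$, $A_2$ and $E$ by $s$, $d$, $xy$, $g$ and $p$. The
$p$ channel describes triplet pairing if $V$ is spin independent.
Otherwise it serves only as an intermediate step in comparing the
singlets.

Since $\sum_kW$ is finite, the symmetrized kernel $-W^{1/2}VW^{1/2}$ is
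Hilbert--Schmidt. In terms of the pair wave function $f=W\phi$, the
leading eigenvalue in a channel $\Gamma$ is therefore
\begin{equation}
\lambda_\Gamma=\sup_{f\in\Gamma}{N[f]\over D[f]},\qquad
N[f]=-\sum_{k,k'}f^*(k)V(k-k')f(k'),\qquad
D[f]=\sum_k{|f(k)|^2\over W(k)}.
\label{var}
\end{equation}
The supremum is zero if there is no positive eigenvalue, and otherwise
it is attained by an eigenfunction. A pairing instability occurs when it
reaches one.

We will call $V$ {\it monotonic} if
\begin{equation}
V({\bf q},\nu)\ \ \hbox{is nondecreasing in $|q_x|$ and in $|q_y|$ on
$[0,\pi]$ for each $\nu$,}
\label{mono}
\end{equation}
and it depends on ${\bf q}$ for at least one Matsubara frequency. No
assumption is made about its sign, range or frequency dependence.

A second property involves the spatial transform $V({\bf r},\nu)$. A
site ${\bf r}=(x,y)$ is even or odd according to the parity of $x+y$. We
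say that $V$ is {\it repulsive on even sites} if
\begin{equation}
V({\bf r},\tau)\ge0\quad\hbox{for all even ${\bf r}$ and all imaginary
times $\tau$.}
\label{rep}
\end{equation}
More precisely, $V({\bf r},\omega_n-\omega_m)$ is to be a positive
semidefinite matrix in $n,m$, so that instantaneous repulsions are
included.

Consider first half filling, $\mu=0$. Here we can allow the more general
form
\begin{equation}
W^{-1}(k)=a_n^2+b_n^2\,\varepsilon_{\bf k}^2 ,
\label{W}
\end{equation}
where $a_n$ and $b_n$ are even in frequency, $a_n/|\omega_n|$ is bounded
below by a positive constant, and $b_n$ is bounded and nonzero. This is
the form produced by a particle--hole symmetric self--energy with
on--site and near neighbor elements. In real space Eq.~(\ref{var})
becomes
\begin{eqnarray}
N[f]&=&-T^2\sum_{n,m}\sum_{\bf r}V({\bf r},\omega_n-\omega_m)
f_n^*({\bf r})f_m({\bf r}),
\label{Nr}\\
D[f]&=&T\sum_n\sum_{\bf r}
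\Big[a_n^2|f_n({\bf r})|^2+b_n^2|(hf_n)({\bf r})|^2\Big],
\label{Dr}
\end{eqnarray}
where $(hf)({\bf r})$ is minus the sum of $f$ over the four neighbors of
${\bf r}$.

Neither expression couples even sites to odd sites. Thus each channel
splits into an even--site and an odd--site part, for which
$f({\bf k}+{\bf Q})=\pm f({\bf k})$ with ${\bf Q}=(\pi,\pi)$. The
even--site part of $A_1$ contains the constant gap, and we call it
ordinary $s$. The odd--site part contains $\cos k_x+\cos k_y$, and we
call it extended $s$, or $s^*$.

Odd--site functions can be classified by their parities
$\sigma,\sigma'$ under the two diagonal reflections $(x,y)\to(y,x)$ and
$(x,y)\to(-y,-x)$. Let $\lambda_{\sigma\sigma'}$ be the corresponding
leading eigenvalues. The class $++$ contains $s^*$ and $xy$, and the
class $--$ contains $d$ and $g$. The classes $+-$ and $-+$ are the two
degenerate components of $p$. Our first result is that {\it at half
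filling, for any $V$ and any $T$, either these eigenvalues all vanish or}
\begin{equation}
0<\lambda_{++}<\lambda_{+-}<\lambda_{--}.
\label{order}
\end{equation}

To see this, take an odd--site function $f$ with $\sigma=+$ and
define\cite{Girardeau}
\begin{equation}
\tilde f_n(x,y)={\rm sgn}(x-y)\,f_n(x,y).
\label{flip}
\end{equation}
No odd site lies on the diagonal. This map is therefore a bijection from
the class $(+,\sigma')$ to the class $(-,\sigma')$, and it changes
neither $N$ nor the first term of $D$. In particular,
$\lambda_{+\sigma'}$ and $\lambda_{-\sigma'}$ are both zero or both
positive.

The function $hf_n$ lives on even sites. If such a site is off the
diagonal, then $|x-y|\ge2$ and its four neighbors all lie on the same
side, so that $|h\tilde f_n|=|hf_n|$ there. On the diagonal,
$h\tilde f_n$ vanishes by antisymmetry. Hence
\begin{equation}
N[\tilde f]=N[f],\qquad
D[\tilde f]=D[f]-T\sum_nb_n^2\sum_x|(hf_n)(x,x)|^2 .
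\label{gain}
\end{equation}

Now let $f$ be the leading eigenfunction of the class $(+,\sigma')$,
with $\lambda>0$. We claim that the last sum in Eq.~(\ref{gain}) is not
zero. If it were, we would have $f_n(x+1,x)=-f_n(x,x-1)$ for all $x$ and
$n$. Since $f_n$ is square summable, it would vanish on the lines
$x-y=\pm1$. Suppose that all the $f_n$ vanish for $|x-y|\le\ell$, with
$\ell$ odd. In real space Eq.~(\ref{BSE}) reads
\begin{equation}
\lambda\,(a_n^2+b_n^2h^2)f_n({\bf r})
=-T\sum_mV({\bf r},\omega_n-\omega_m)f_m({\bf r}),
\end{equation}
and on the line $x-y=\ell$ this reduces to
\begin{equation}
f_n(x+2,y)+2f_n(x+1,y-1)+f_n(x,y-2)=0 .
\end{equation}
Along the line $x-y=\ell+2$ the solutions are $(A+Bx)(-1)^x$, and only
zero is square summable. By symmetry and induction $f=0$, which is a
contradiction. Therefore $\tilde f$ has a strictly larger ratio $N/D$,
and $\lambda_{-\sigma'}>\lambda_{+\sigma'}$. Taking $\sigma'=+$ and then
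$\sigma'=-$ gives Eq.~(\ref{order}).

If Eq.~(\ref{rep}) holds, the even sites contribute no positive
eigenvalue. Any leading solution with $\lambda>0$ must then change sign
across both zone diagonals. The shape of the interaction has not entered
this argument, and it is needed only to choose between $d$ and $g$.

This is where monotonicity comes in. Let $f$ be odd under
$k_x\to-k_x$. Folding the zone, we have
\begin{equation}
N[f]=2\mathop{{\sum}'}_{k,k'}f^*(k)
\Big[V(k_x+k_x',q_y,\nu)-V(k_x-k_x',q_y,\nu)\Big]f(k'),
\label{fold}
\end{equation}
where $q_y=k_y-k_y'$, $\nu=\omega_n-\omega_{n'}$, and the prime
restricts $k_x$ and $k_x'$ to $(0,\pi)$. In this range
$\cos(k_x+k_x')\le\cos(k_x-k_x')$, so the bracket is nonnegative for
monotonic $V$. As in the Perron--Frobenius theorem, the replacement
\begin{equation}
f\to f^\sharp={\rm sgn}(\sin k_x)\,|f|
\label{sharp}
\end{equation}
cannot decrease $N$, and it leaves $D$ unchanged. Functions in the $xy$
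and $g$ channels are odd in both $k_x$ and $k_y$, and for them
$f^\sharp$ has $p_x$ symmetry. Thus
$\lambda_{xy},\lambda_g\le\lambda_p$ at any filling.

Furthermore $\lambda_p>0$. Indeed, the near neighbor element
$V(\hat{\bf x},\nu)$, which is the zone average of $V\cos q_x$, is
nonpositive and is not identically zero. So $N>0$ for $f$ equal to
$\sin k_x$ on a sufficiently wide range of frequencies and zero beyond.

At half filling the leading $p_x$ eigenfunction can be chosen to live on
one sublattice. Then $|f|$ has period ${\bf Q}$, so that $f^\sharp$
changes sign under ${\bf k}\to{\bf k}+{\bf Q}$ and lives on odd sites.
It follows that $\lambda_p=\lambda_{+-}$. Equation~(\ref{order}) now
gives $\lambda_g\le\lambda_{+-}<\lambda_{--}$, so the eigenvalue
$\lambda_{--}$ cannot belong to $g$ and must belong to $d$. We have thus
obtained our main result: {\it at half filling, for every monotonic
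interaction and every temperature,}
\begin{equation}
\lambda_d>\lambda_p\ge\max(\lambda_{xy},\lambda_g),\qquad
\lambda_p>\lambda_{s^*}.
\label{main}
\end{equation}

The only remaining competitor is ordinary $s$. It cannot be excluded in
general, since subtracting a large constant from $V$ preserves
Eq.~(\ref{mono}) and raises only that eigenvalue. If $V$ is also
repulsive on even sites, this competitor is absent and the leading
solution has $d_{x^2-y^2}$ symmetry.

We turn next to the doped band, using the bare propagators and allowing
$t'\neq0$. Continuity extends Eq.~(\ref{main}) to small doping at a
fixed $T$, but the allowed doping might shrink to zero as $T\to0$. We
now show that it does not.

Let $V({\bf q},\nu)$ be a fixed monotonic interaction, continuous in
${\bf q}$ and real $\nu$, with $V({\bf Q},0)>V(0,0)$. Suppose it has a
Lipschitz constant $L$ in ${\bf q}$ that is independent of $\nu$.
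{\it Then for any $T_1$ there is a $\delta>0$ such that}
\begin{equation}
\lambda_d>\max(\lambda_p,\lambda_{xy},\lambda_g)\qquad
\hbox{for }|\mu|,|t'|\le\delta\hbox{ and all }0<T\le T_1 .
\label{window}
\end{equation}
{\it If Eq.~(\ref{rep}) holds at all $T$, then $\lambda_d>\lambda_s$ as
well.}

At low temperature this follows from the van Hove
logarithm\cite{vanHove}. We first bound the competing channels. The
interaction projected on $p_x$, $xy$ or $g$ is odd in $k_x$, and so it
vanishes when either momentum is at $X$ or $Y$. In the $s$ channel,
Eq.~(\ref{rep}) shows that $N$ can only increase if $V$ is replaced by
its odd--site part $[V({\bf q})-V({\bf q}+{\bf Q})]/2$. The projection
of this part on $s$ takes equal values at $X$ and $Y$ by symmetry, and
opposite values because $Y=X+{\bf Q}$. So it too vanishes there.

Let $\rho({\bf k})$ be the distance to the nearer of $X$ and $Y$. In all
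four cases the projected interaction is bounded in magnitude by
$L\min(\rho,\rho')\le L\sqrt{\rho\rho'}$. The Cauchy--Schwarz inequality
then gives $\lambda_\Gamma\le L\sum_k\rho W$. For $|\mu|,|t'|\le1/4$,
$\xi$ stays away from zero near ${\bf k}=0$ and ${\bf k}={\bf Q}$, so
that $\rho\le C_0(|\sin k_x|+|\sin k_y|+\xi^2)$. Using $\cos k_x$ as the
integration variable,
\begin{equation}
\int{dk_x\over2\pi}\,{|\sin k_x|\over\omega_n^2+\xi_{\bf k}^2}
\le\min\Big({1\over|\omega_n|},{1\over\omega_n^2}\Big),
\end{equation}
and similarly for $k_y$. Also $T\sum_n\xi^2W=(\xi/2)\tanh(\xi/2T)$ is
bounded. Hence for $T\le1/2$
\begin{equation}
\lambda_\Gamma\le C_1\ln(1/T),
\label{upper}
\end{equation}
with $C_1$ independent of $\mu$ and $t'$.

For the $d$ channel, choose $c>0$ and $0<R\le1$ such that
$V({\bf Q}+{\bf q},\nu)-V({\bf q}',\nu)\ge c$ whenever
$|{\bf q}|,|{\bf q}'|,|\nu|\le2R$. For $|\omega_n|<R$, take $f=W$ on the
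disk of radius $R$ about $X$ and $f=-W$ on the disk about $Y$. Set $f=0$
otherwise. If $S$ is the sum of $W$ over the first of these regions,
then $N\ge2cS^2$ and $D=2S$, so that $\lambda_d\ge cS$.

To estimate $S$, write ${\bf k}=(\pi-u,v)$, and let
$|\mu|,|t'|,T\le\delta$ with $\delta$ small. Fix $v$ between
$\delta^{1/8}$ and $R/2$. As $u$ runs from $v/2$ to $3v/2$, ${\bf k}$
stays in the disk and $\xi$ passes from above $v^2/2-5\delta$ to below
$-v^2/2+5\delta$. It therefore crosses the whole interval
$|\xi|\le\sqrt\delta$, and it does so with $|\partial\xi/\partial u|\le5v$.
For $|\omega_n|\le\sqrt\delta$, we then have $W\ge1/(2\omega_n^2)$ on a
set of $u$ of length at least $2|\omega_n|/(5v)$. Since
$\sqrt\delta/T\ge T^{-1/2}$, this gives
\begin{equation}
\lambda_d\ge{c\over20\pi^2}\,
\ln{R\over2\delta^{1/8}}\;
T\!\!\sum_{|\omega_n|\le\sqrt\delta}{1\over|\omega_n|}
\ \ge\ C_2\ln(1/\delta)\ln(1/T),
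\label{lower}
\end{equation}
with $C_2>0$ independent of $\delta$. For a small enough
$\delta=\delta_0$, Eq.~(\ref{lower}) exceeds Eq.~(\ref{upper}) at all
$T\le\delta_0$.

For $\delta_0\le T\le T_1$, the symmetrized kernel is continuous in
$T$, $\mu$ and $t'$, and is bounded by a constant times
$|(2n+1)(2m+1)|^{-1}$. It is thus continuous in Hilbert--Schmidt norm,
and so each $\lambda_\Gamma$ is continuous. By Eq.~(\ref{main}), the $d$
channel leads by a positive margin on this compact temperature interval
when $\mu=t'=0$. It continues to lead for $|\mu|,|t'|$ below some
$\delta\le\delta_0$, which proves Eq.~(\ref{window}).

The width of this window depends on $V$, and the dependence cannot be
removed. {\it For $t'=0$ and every $0<|\mu|<4$ there is a static,
positive, Lipschitz, monotonic interaction for which
$\lambda_g>\lambda_d$ at all sufficiently low temperatures.}

The shift ${\bf k}\to{\bf k}+{\bf Q}$ reverses the sign of $\mu$ in $W$,
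so we may take the Fermi surface to be $\cos k_x+\cos k_y=m$ with
$0<m<2$. For static $V$ the frequency sum gives the weight
$\tanh(\xi/2T)/2\xi$. Divided by $\ln(1/T)$, this converges weakly to
$\delta(\xi)$ as $T\to0$. Approximating $V$ uniformly by trigonometric
polynomials, for which the problem has finite rank, we see that
$\lambda_\Gamma/\ln(1/T)$ tends to the leading eigenvalue of $-V$ on the
Fermi surface with measure $\delta(\xi)d^2k/(2\pi)^2$. It is enough to
compare these Fermi surface eigenvalues.

The surface crosses the diagonal at $(\kappa,\kappa)$, where
$\cos\kappa=m/2$. This is the unique maximum of $k_x+k_y$ on it. The
largest value of $|k_x|$ is $\kappa_0$, where $\cos\kappa_0=m-1$. Since
$\cos2\kappa=m^2/2-1<m-1$, we have $\kappa_0<2\kappa<\pi$. Choose
$\alpha$ between $\kappa_0$ and $2\kappa$, and for $|q_x|,|q_y|\le\pi$ set
\begin{equation}
V_1({\bf q})=\max(|q_x|-\alpha,0)\,\max(|q_y|-\alpha,0).
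\end{equation}
Because $\alpha>\kappa_0$, $V_1$ connects only opposite quadrants of the
Fermi surface. On the arc in the first quadrant, the $d$ and $g$
problems both reduce to the kernel $-V_1({\bf k}+{\bf k}')$ acting on
functions odd under $k_x\leftrightarrow k_y$. The two channels are
therefore exactly degenerate.

Their common leading eigenvalue is positive. To check this, note that
the antisymmetrized kernel is continuous and has diagonal elements
proportional to $V_1(k_x+k_y,k_x+k_y)-V_1(2k_x,2k_y)$. This is positive
at the point of the arc with $k_y=\alpha/2$. Moreover,
$V_1({\bf k}+{\bf k}')\ne0$ requires $k_x+k_y>2\alpha-2\kappa$. As
$\alpha\to2\kappa$, the eigenfunctions with nonzero eigenvalue are thus
confined to an arbitrarily short piece of the arc around
$(\kappa,\kappa)$.

We lift the degeneracy with $V_2({\bf q})=w(q_x)+w(q_y)$. Here $w$ is
even, Lipschitz and nondecreasing on $[0,\pi]$. It vanishes near $q=0$
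and equals $1/(\pi-q)$ near $q=2\kappa$. The interaction $V_2$ does not
act in the $g$ channel, whose functions are odd in $k_x$ and in $k_y$.
For $\alpha$ close to $2\kappa$, its expectation value in any leading
$d$ eigenfunction of $V_1$ is a positive multiple of
\begin{equation}
\int\!\!\int{f^*({\bf k})f({\bf k}')\over\pi-k_x-k_x'}
=\int_0^\infty\!dz\,
\Big|\int f({\bf k})\,e^{-z(\pi/2-k_x)}\Big|^2>0 .
\end{equation}
The momentum integrals run over the short piece of arc, with the Fermi
surface measure. On it $k_x<\pi/2$ is a good coordinate, and the
inequality is strict by the uniqueness of the Laplace transform.

The leading eigenspace has finite dimension. First order perturbation
theory therefore shows that, for small $\eta>0$, the monotonic
interaction $V_1+\eta V_2$ has a strictly lower $d$ eigenvalue and an
unchanged $g$ eigenvalue. Adding a constant makes it positive without
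affecting either channel, and this completes the construction.

Equation~(\ref{order}) also settles the converse question, whether a
$d_{x^2-y^2}$ gap requires $V$ to increase with momentum transfer.
Consider the static interaction
\begin{equation}
V({\bf q})=V_0\Big[4+\cos q_x+\cos q_y
-{\textstyle{1\over10}}(\cos3q_x+\cos3q_y)\Big],\qquad V_0>0 .
\label{converse}
\end{equation}
It is positive everywhere. Since $|\sin3q|\le3\sin q$ on $[0,\pi]$, it
is strictly {\it decreasing} in $|q_x|$ and $|q_y|$. In real space it
satisfies Eq.~(\ref{rep}), and it is attractive at $(\pm3,0)$ and
$(0,\pm3)$, so $\lambda_{--}>0$. It acts only on the coordinate axes,
where $g$--wave functions vanish, so $\lambda_g=0$. By Eq.~(\ref{order}),
its leading solution at half filling has $d_{x^2-y^2}$ symmetry at every
temperature, and $V_0$ can be chosen to make the eigenvalue one. By
continuity, this remains so at small doping for any fixed $T$.

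Finally, we return to the interactions of Ref.~\cite{BS}. The Holstein
mode gives a ${\bf q}$--independent interaction. The buckling and
breathing modes give
\begin{equation}
V_{\rm ph}({\bf q},\nu)=-{A\over\nu^2+\omega_0^2}
\big[2\pm(\cos q_x+\cos q_y)\big],\qquad A>0,
\end{equation}
with the upper sign for buckling. The buckling interaction is monotonic.
Thus Eq.~(\ref{main}) holds for any monotonic electronic interaction
together with Holstein and buckling modes of arbitrary strength.
Breathing modes may be included as long as the total remains monotonic.
The Migdal self--energy of these modes,
$-V_{\rm ph}({\bf r},\tau)G({\bf r},\tau)$, extends only to near
neighbors. At half filling it is covered by Eq.~(\ref{W}), so the
ordering survives the self--energy effects that were omitted in
Ref.~\cite{BS}\cite{Tc}.

The RPA spin--fluctuation interaction is
$V_{\rm SF}={3\over2}\overline U^2\chi_0/(1-\overline U\chi_0)$. At half
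filling $G({\bf r},-\tau)=-(-1)^{x+y}G({\bf r},\tau)$, so that
\begin{equation}
\chi_0({\bf r},\tau)=-G({\bf r},\tau)G(-{\bf r},-\tau)
=(-1)^{x+y}G({\bf r},\tau)^2 .
\end{equation}
This gives $|\chi_0({\bf q},\nu)|\le\chi_0({\bf Q},0)$, and the RPA
series converges whenever $\overline U\chi_0({\bf Q},0)<1$. Convolution
in space and time preserves the sign $(-1)^{x+y}$. Hence $V_{\rm SF}$ is
repulsive on even sites and attractive on odd sites\cite{Alternate}. By
Eq.~(\ref{order}), its leading gap function changes sign across both
diagonals, for every $T$ and every $\overline U>0$ short of the magnetic
instability. We have not shown that $V_{\rm SF}$ is monotonic, so for
this interaction our argument does not exclude $g$.

To summarize, with near neighbor hopping, an interaction that increases
with momentum transfer always places $d_{x^2-y^2}$ above the other
anisotropic channels at half filling, and there is no other filling at
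which this is guaranteed. For each smooth interaction the preference
extends over a finite range of doping down to $T=0$. A $d_{x^2-y^2}$ gap
does not by itself reveal the momentum dependence of the interaction,
because the diagonal nodes are already selected by the kinetic energy.
These results concern Eq.~(\ref{BSE}), in which the vertex depends only
on $k-k'$, and we have not evaluated the width of the doping window for
cuprate parameters. It would be useful to know whether a sign change
like Eq.~(\ref{flip}) also constrains the full irreducible vertex of the
Hubbard model.

\end{document}
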